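\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A Short Proof of Approximate Unitary Equivalence for
Homomorphisms from ${\mathcal O}_{\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OI}{{\mathcal O}_{\infty}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newcommand{\QED}{\rule{1.5mm}{3mm}}
\newcommand{\sms}{\vspace{0.6\baselineskip}}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Lin and Phillips that two
nonzero homomorphisms from $\OI$ to a purely infinite simple
$C^*$-algebra, both unital or both nonunital, are approximately
unitarily equivalent when their $KK$-classes agree. In the unital case
the unitary is built explicitly from two geometric series and a
permutation matrix, and the codomain can be any unital $C^*$-algebra.
The nonunital case needs in addition only Cuntz's description of $K_0$
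for a purely infinite simple algebra.
\end{abstract}

\section{Introduction}

In Theorem 3.3 of \cite{LP}, Lin and Phillips proved that a nonzero
homomorphism $\varphi$ from $\OI$ to a purely infinite simple
$C^*$-algebra $D$ is determined up to approximate unitary equivalence by
its class in $KK^0(\OI,D)$ and by whether or not it is unital. From this
they deduced that $\OI$ is classifiable in the sense of R\o rdam. Their
proof splits off from $\varphi$, approximately, a summand which comes
from an even Cuntz algebra ${\mathcal O}_n$. It uses Voiculescu's
Theorem, the Universal Coefficient Theorem, and R\o rdam's uniqueness
theorem for homomorphisms from ${\mathcal O}_n$ (Theorem 3.6 of
\cite{Rr1}). The last of these depends on a Rokhlin property of the shift
and on a bound for exponential length. In this paper we give a direct
proof which needs none of these results.

The account in Section 7.2 of \cite{Rr2} also passes through R\o rdam's
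uniqueness theorem. Alternatively, one can specialize the classification
of nuclear homomorphisms by $KK$-theory, due to Kirchberg and to Phillips
\cite{Ph2}, of which there are newer proofs in \cite{Ga} and \cite{BG}.
That route gives more. As noted in the introduction of \cite{Pa}, Gabe's
work (see Theorem B of \cite{Ga}) implies that unital homomorphisms from
$\OI$ to any unital $C^*$-algebra are even asymptotically unitarily
equivalent. Thus our contribution is the proof, and not the statements.
It makes no use of nuclearity or simplicity of $\OI$, of central sequence
algebras, or of $KK$-theory. In the unital case it cites no theorem
beyond the basic facts about $C^*$-algebras.

The main step is to compare two $n$-tuples $x$ and $y$ of isometries with
orthogonal ranges, each of which can be continued to an infinite such
sequence. A rotation and a cyclic permutation show that $x\oplus z$ is
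approximately unitarily equivalent to $y\oplus z$ for some tuple $z$ of
matrices. A geometric series shows that every tuple of this kind is
approximately a direct summand of $x$, and likewise of $y$. This is
enough to cancel $z$.

Each of these devices has a source. Permuting the summands along a finely
divided homotopy is a familiar trick; compare \cite{Ph1} and \cite{Da}.
The geometric series is Popescu's noncommutative Poisson kernel \cite{Po}
(see also Section 3 of \cite{AP}), with the Fock space replaced by
isometries in $D$. The cancellation is Cuntz's argument for properly
infinite projections (Theorem 1.4 of \cite{Cu2}), applied to approximate
intertwiners. The plan of combining a stable equivalence with an
absorption property is common to \cite{LP}, \cite{Ph2}, and \cite{Ga}.
What seems to be new is the observation that, for $\OI$, the Poisson
kernel supplies all the absorption that is needed.

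Section 1 sets up the notation and proves the stable equivalence.
Section 2 constructs the Poisson kernel. In Section 3 we carry out the
cancellation and obtain the theorem.

\section{Preliminaries}

We first fix our conventions and introduce a measure of how far a matrix
is from intertwining two tuples of isometries. We then prove the easy
stable form of the theorem, in which one is allowed to add the same
direct summand to both sides.

\sms

{\bf 1.1 Notation.}
The Cuntz algebra $\OI$ of \cite{Cu1} is the universal unital
$C^*$-algebra generated by elements $t_1,t_2,\dots$ with
$t_j^*t_k=\dt_{jk}1$. For a $C^*$-algebra $D$, we let $\tilde D$ be $D$
if $D$ is unital, and the unitization of $D$ otherwise. Homomorphisms
$\varphi,\psi:\OI\to D$ are {\em approximately unitarily equivalent} if
for every $n$ and every $\ep>0$ there is a unitary $w\in\tilde D$ such
that
\[
\|w\varphi(t_j)w^*-\psi(t_j)\|<\ep \qquad (1\le j\le n).
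\]
Since the $t_j$ generate $\OI$, this is the usual notion, defined by
approximation on arbitrary finite subsets.

\sms

From here through the proof of Theorem 3.1, $D$ is an arbitrary unital
$C^*$-algebra and $n$ is a fixed positive integer. A rectangular matrix
$a$ over $D$ is called an isometry if $a^*a=1$.

\sms

{\bf 1.2 Definition.}
A {\em system} of size $m$ is an $n$-tuple $x=(x_1,\dots,x_n)$ in
$M_m(D)$ such that $x_j^*x_k=\dt_{jk}1$. Direct sums of systems are
defined by $(x\oplus y)_j={\rm diag}(x_j,y_j)$. A system $x$ is
{\em extendible} if it has size $1$ and there are
$x_{n+1},x_{n+2},\dots\in D$ such that $x_j^*x_k=\dt_{jk}1$ for all
$j,k\ge1$.

\sms

{\bf 1.3 Definition.}
Let $x$ and $y$ be systems of sizes $m$ and $l$. We write $a:x\to y$ to
indicate that $a$ is an $l\times m$ matrix over $D$, and we define its
{\em defect}, relative to $x$ and $y$, by
\[
\dt(a)=\max_{1\le j\le n}
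\max\left(\|y_ja-ax_j\|,\ \|y_j^*a-ax_j^*\|\right).
\]

\sms

The defect is a seminorm which vanishes on the identity $1:x\to x$. For
contractions $a:x\to y$ and $b:y\to z$, it is immediate that
\begin{equation}\label{rules}
\dt(a^*)=\dt(a),\qquad \dt(a\oplus1)=\dt(a),\qquad
\dt(ba)\le\dt(b)+\dt(a).
\end{equation}
Also, for any $a:x\to y$ we have
\begin{equation}\label{row}
\Big\|\sum_{j=1}^n y_jax_j^*\Big\|\le\|a\|.
\end{equation}
Indeed, the sum is
$(y_1\ \cdots\ y_n)\,{\rm diag}(a,\dots,a)\,(x_1\ \cdots\ x_n)^*$, and
both rows are isometries.

\sms

{\bf 1.4 Lemma.}
Let $x$ and $y$ be extendible systems, and let $\ep>0$. Then there are a
system $z$ and a unitary $u:x\oplus z\to y\oplus z$ with $\dt(u)\le\ep$.

\sms

{\it Proof:}
For $0\le\theta\le\pi/2$ and $1\le j\le n$, consider the matrices
\[
\begin{pmatrix}\cos(\theta)\,x_j&0\\ \sin(\theta)\,x_{n+j}&x_j\end{pmatrix}
\qquad\mbox{and}\qquad
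\begin{pmatrix}\cos(\theta)\,y_j&0\\ \sin(\theta)\,x_{n+j}&x_j\end{pmatrix}.
\]
Since $x_1,\dots,x_{2n}$ have orthogonal ranges, each formula defines a
continuous path of systems of size $2$. The paths start at $x\oplus x$
and at $y\oplus x$, and they meet at $\theta=\pi/2$. Hence there are
systems $h^{(0)},\dots,h^{(N)}$ of size $2$ with
\[
h^{(0)}=x\oplus x,\qquad h^{(N)}=y\oplus x,\qquad
\|h^{(k)}_j-h^{(k-1)}_j\|\le\ep
\]
for $1\le j\le n$ and $1\le k\le N$. Put
$z=x\oplus h^{(1)}\oplus\cdots\oplus h^{(N-1)}$. Then
\begin{align*}
x\oplus z&=h^{(0)}\oplus h^{(1)}\oplus\cdots\oplus h^{(N-1)},\\
y\oplus z&=h^{(N)}\oplus h^{(1)}\oplus\cdots\oplus h^{(N-1)}.
\end{align*}
Let $u$ be the cyclic block permutation matrix which carries the summand
$h^{(k-1)}$ in the first line to the summand $h^{(k)}$ in the second, for
$1\le k\le N$. Its defect is
$\max_{j,k}\|h^{(k)}_j-h^{(k-1)}_j\|\le\ep$. \QED

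\section{Approximate domination}

In this section we show that an extendible system approximately contains
every system as a direct summand. There is no restriction on the size of
the summand. This matters because the size of $z$ in Lemma 1.4 grows as
$\ep\to0$. The isometry we construct is the Poisson kernel of \cite{Po}.
The properties we need can all be read off from a fixed point equation.

\sms

{\bf 2.1 Proposition.}
Let $x$ be an extendible system, let $z$ be any system, and let $\ep>0$.
Then there is an isometry $v:z\to x$ with $\dt(v)\le\ep$.

\sms

{\it Proof:}
Let $m$ be the size of $z$. Choose $r\in(0,1)$ with $\sqrt{2-2r}\le\ep$,
and define a $1\times m$ matrix by
\[
d=(x_{n+1}\ \cdots\ x_{n+m})
\Big(1-r^2\sum_{j=1}^nz_jz_j^*\Big)^{1/2}.
\]
Then $d^*d=1-r^2\sum_{j=1}^n z_jz_j^*$, and $x_j^*d=0$ for $1\le j\le n$.
By (\ref{row}), the linear map $T(a)=\sum_{j=1}^nx_jaz_j^*$ on
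$1\times m$ matrices over $D$ has norm at most $1$. So
$v=\sum_{k=0}^\infty r^kT^k(d)$ converges in norm, and
\begin{equation}\label{fix}
v=d+r\sum_{j=1}^nx_jvz_j^*.
\end{equation}
The $n+1$ terms on the right have orthogonal ranges. Therefore
$v^*v=d^*d+r^2\sum_{j=1}^n z_jv^*vz_j^*$, that is,
\[
v^*v-1=r^2\sum_{j=1}^nz_j(v^*v-1)z_j^*.
\]
Now (\ref{row}) gives $\|v^*v-1\|\le r^2\|v^*v-1\|$, so $v$ is an
isometry.

Let $1\le j\le n$. Multiplying (\ref{fix}) on the left by $x_j^*$, we get
$x_j^*v=rvz_j^*$. Hence
\[
\|x_j^*v-vz_j^*\|\le 1-r\le\sqrt{2-2r}.
\]
The same identity shows that the isometries $x_jv$ and $vz_j$ satisfy
\[
(x_jv)^*(vz_j)=v^*(x_j^*v)z_j=rv^*vz_j^*z_j=r\cdot1.
\]
It follows that
\[
(x_jv-vz_j)^*(x_jv-vz_j)=(2-2r)\cdot 1.
\]
Thus $\dt(v)\le\sqrt{2-2r}\le\ep$. \QED

\section{Cancellation and uniqueness}

We now remove the summand $z$ from Lemma 1.4. This proves the theorem for
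unital homomorphisms, with no hypothesis on the codomain. The nonunital
case is then reduced to the unital one by a standard fact about
projections.

The idea of the cancellation is as follows. By Proposition 2.1, $x$ is
approximately the direct sum of $x\oplus z$ and some remainder. Since $y$
approximately contains $x$, it is approximately the direct sum of
$y\oplus z$ and the {\em same} remainder. So we can use the unitary of
Lemma 1.4 on the first summand and the identity on the second.

\sms

{\bf 3.1 Theorem.}
Let $D$ be any unital $C^*$-algebra. Then any two unital homomorphisms
$\varphi,\psi:\OI\to D$ are approximately unitarily equivalent.

\sms

{\it Proof:}
Fix $n$ and $\ep>0$. Let $x$ and $y$ be the extendible systems given by
$x_j=\varphi(t_j)$ and $y_j=\psi(t_j)$. Lemma 1.4 provides a system $z$
and a unitary $u$, and Proposition 2.1 then provides isometries $a$ and
$b$,
\[
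u:x\oplus z\to y\oplus z,\qquad a:x\oplus z\to x,\qquad b:x\to y,
\]
each with defect at most $\ep$. Let $e=(1\ 0\ \cdots\ 0):y\oplus z\to y$,
which has defect $0$. Define
\begin{align*}
c&=ba(b^*\oplus1)+(1-bb^*)e\ :\ y\oplus z\to y,\\
w&=cua^*+b(1-aa^*)\ :\ x\to y.
\end{align*}

The two terms of $c$ are partial isometries. Their initial projections
are $bb^*\oplus1$ and $(1-bb^*)\oplus0$, which sum to $1$. Their final
projections are $baa^*b^*$ and $1-bb^*$, which are orthogonal. Hence
\[
c^*c=1\qquad\mbox{and}\qquad cc^*=1-b(1-aa^*)b^*.
\]
Consequently the two terms of $w$ are partial isometries, with initial
projections $aa^*$ and $1-aa^*$, and with final projections $cc^*$ and
$b(1-aa^*)b^*=1-cc^*$. So $w$ is a unitary in $D$.

By (\ref{rules}), we have $\dt(c)\le3\ep+2\ep=5\ep$, and then
$\dt(w)\le7\ep+3\ep=10\ep$. In particular,
\[
\|w\varphi(t_j)w^*-\psi(t_j)\|=\|wx_j-y_jw\|\le10\ep
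\qquad(1\le j\le n).
\]
Since $n$ and $\ep$ were arbitrary, the proof is complete. \QED

\sms

Recall that a simple $C^*$-algebra $D$ is purely infinite if each of its
nonzero hereditary subalgebras contains an infinite projection. Write
$\sim$ for Murray-von Neumann equivalence. We need the following result
of Cuntz (\cite{Cu2}, Section 1, in particular Theorem 1.4).

\begin{quote}
If $D$ is purely infinite and simple, then every class in $K_0(D)$ is
represented by a nonzero projection in $D$, and any two nonzero
projections in $M_k(D)$ with the same class are Murray-von Neumann
equivalent.
\end{quote}

The next lemma is a well known consequence. We include a proof which
works whether or not $D$ has a unit.

\sms

{\bf 3.2 Lemma.}
Let $D$ be a purely infinite simple $C^*$-algebra. Let $p,q\in D$ be
nonzero projections, neither of which is a unit for $D$, such that
$[p]=[q]$ in $K_0(D)$. Then $upu^*=q$ for some unitary $u\in\tilde D$.

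\sms

{\it Proof:}
Cuntz's result gives $p\sim q$, so it suffices to show that $1-p\sim1-q$
in $\tilde D$. Choose a projection $g\in D$ with $[g]=-[p]=-[q]$. Since
$p$ is not a unit for $D$, the hereditary subalgebra $(1-p)D(1-p)$ is
nonzero, and so contains a nonzero projection $f$. The nonzero
projections $f\oplus0$ and $(f+p)\oplus g$ in $M_2(D)$ have the same
class, and are therefore equivalent. Both are orthogonal to
$(1-p-f)\oplus0$. Adding this projection to each, we obtain
$(1-p)\oplus0\sim1\oplus g$ in $M_2(\tilde D)$. In the same way,
$(1-q)\oplus0\sim1\oplus g$. Hence $1-p\sim1-q$. \QED

\sms

{\bf 3.3 Theorem.} (Lin and Phillips, \cite{LP}, Theorem 3.3.)
Let $D$ be a purely infinite simple $C^*$-algebra, and let
$\varphi,\psi:\OI\to D$ be nonzero homomorphisms, either both unital or
both nonunital. Assume that $[\varphi]=[\psi]$ in $KK^0(\OI,D)$, or just
that $[\varphi(1)]=[\psi(1)]$ in $K_0(D)$. Then $\varphi$ and $\psi$ are
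approximately unitarily equivalent.

\sms

{\it Proof:}
The unital case is contained in Theorem 3.1. Suppose that both maps are
nonunital. Homomorphisms with the same $KK$-class induce the same map on
$K_0$, so under either assumption $[\varphi(1)]=[\psi(1)]$. By Lemma 3.2,
after conjugating $\varphi$ by a unitary in $\tilde D$, we may assume
that $\varphi(1)$ and $\psi(1)$ are the same projection $q$. Apply
Theorem 3.1 to $\varphi$ and $\psi$, regarded as unital homomorphisms to
$qDq$, and replace each resulting unitary $w\in qDq$ by
$w+1-q\in\tilde D$. \QED

\sms

The word ``nonzero'' is left implicit in \cite{LP}. It cannot be dropped,
since a nonzero nonunital homomorphism can have trivial $KK$-class. The
classification results in Section 3 of \cite{LP}, including the
classifiability of $\OI$, follow from Theorem 3.3 by the arguments given
there.

\end{document}
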